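# The Distortion of Randomized Voting with Doubly Logarithmic Query Budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study voting mechanisms that see the agents' rankings of $m$ alternatives and may ask each agent a few *value queries*. Deterministic mechanisms need $\Theta(\log m)$ queries per agent for constant distortion, and in one-sided matching randomization is known not to lower the corresponding bound. We show that in voting it helps exponentially. For every integer $2\le d\le\log m$, we give a randomized mechanism that makes $O(d(\log\log m)^3)$ queries per agent and has distortion $O(\log\log m/\log d)$. In particular, $O((\log\log m)^3)$ queries give distortion $O(\log\log m)$, and for every fixed $\zeta>0$, $(\log m)^{\zeta}$ queries give constant distortion. For dichotomous valuations, $O((\log\log m)^3)$ queries give constant distortion. The bounds hold for any number of agents, without normalization, and for every outcome of the mechanism's coins. A known lower bound implies that the queries and the distortion cannot both be $(\log\log m)^{o(1)}$.

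## 1 Introduction

The *distortion* of a mechanism (Procaccia and Rosenschein, 2006) is the worst-case factor by which the social welfare of its outcome falls short of the optimum. With rankings alone it is polynomial in the number $m$ of alternatives, even for randomized mechanisms and normalized values (Boutilier et al., 2015). Amanatidis et al. (2021) proposed to supplement the rankings with *value queries*, and asked how many queries per agent make the distortion small.

For deterministic mechanisms the answer is now known in three central settings, and it is logarithmic in each. In stable matching with $n$ agents per side, Filos-Ratsikas and Kalantzis (2026) showed that $\Theta(\log n)$ queries are necessary and sufficient for any fixed distortion strictly between $1$ and $2$. Amanatidis et al. (2026) showed that $O(\log n)$ queries give constant distortion in one-sided matching, and that $O(\log m)$ queries do so in single-winner voting. The latter matches a lower bound of Caragiannis and Fehrs (2024). They also showed that randomized matching mechanisms still need $\Omega(\log n)$ queries.

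Voting is the most general of these settings, since the feasible outcomes of any other can be treated as alternatives. The power of randomization in voting was raised by Amanatidis et al. (2021) and is not settled by these results.

**Question 1.** *Does a randomized voting mechanism need logarithmically many value queries per agent to achieve small distortion?*

### 1.1 Our Contributions

We show that it does not, and that the right scale is doubly logarithmic.

**Informal Theorem 1.** *There is a randomized mechanism with distortion $O(\log\log m)$ that makes $O((\log\log m)^3)$ queries per agent. For every fixed $\zeta\in(0,1]$, there is one with distortion $O(1/\zeta)$ that makes $O((\log m)^\zeta)$ queries per agent.*

For comparison, a deterministic mechanism with $q$ queries per agent has distortion $\Omega(m^{1/(2q+2)}/(q+1))$ (Amanatidis et al., 2021). Consider the least $q$ for which $q$ queries give distortion at most $q$. It is $\Omega(\log m/\log\log m)$ for deterministic mechanisms. Our results show that it is $(\log\log m)^{\Theta(1)}$ for randomized ones.

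The lower bounds of Filos-Ratsikas and Kalantzis (2026) use *dichotomous* valuations, with values in $\{0,1\}$. For these we obtain an absolute constant.

**Informal Theorem 2.** *For dichotomous valuations, $O((\log\log m)^3)$ queries per agent give constant distortion, whereas any fixed distortion below $2$ requires $\Omega(\log m)$ queries.*

Our results have two limitations. For general valuations we do not obtain an absolute constant distortion with $\mathrm{poly}(\log\log m)$ queries. Also, the mechanisms come from the minimax theorem, so we bound their queries but not their running time. We make no attempt to optimize constants.

### 1.2 Our Techniques

**Reduction to approvals.** Random sampling reduces the problem to the following one. Each agent approves an unknown prefix of her ranking, some alternative $b^*$ has $k\le\mathrm{polylog}(m)$ approvals, and we must certify $\Omega(k)$ approvals for some alternative. The electorate can be much larger than $k$, and we do not know who the supporters of $b^*$ are.

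**Forecasts.** We fix a prior and query tiny random groups of agents until further samples no longer change our beliefs. We then place a cut in each ranking so that an agent who passes it is reasonably likely to approve a little more. If these forecasts remained valid after learning that many supporters of $b^*$ pass their cuts, then some scenario consistent with the answers would give a good alternative that is easy to certify. So when no such alternative exists, the supporters must influence each other's forecasts.

**Influence is sparse.** One forecast depends substantially on few sets of agents, by Parseval's identity. Conversely, one agent affects few forecasts, since otherwise sampling the affected agents would reveal too much information. Together, these facts give a short list of candidate groups. We merge the supporters into such groups and repeat the argument with groups in place of agents. A constant fraction of the supporters double their group size in each stage, so $O(\log k)$ stages suffice.

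**Sharing the cost.** An agent can lie in exponentially many candidate groups, so she cannot answer for all of them. We show that the members of a group can share the cost of identifying it.

### 1.3 Further Related Work and Discussion

Anshelevich et al. (2021) survey the area. Deterministic mechanisms with a constant number of queries were studied by Amanatidis et al. (2024) and Ebadian and Shah (2025). Caragiannis and Fehrs (2024) gave a randomized mechanism with $O(\log m)$ queries and distortion $O(\log m)$, based on choosing a value scale at random. We also use that idea. Bhaskar et al. (2018, 2026) use random sampling when the values are normalized and the electorate is large, and Section 5 treats small values with random thresholds in a similar spirit. Our tradeoff does not improve the bounds for matching or stable matching, where $m$ can be exponential in $n$.

Several ingredients have precedents. Conditioning on a random sample to stabilize a posterior is the idea behind correlation rounding (Montanari, 2008; Raghavendra and Tan, 2012). Searching at posterior quantiles is standard in noisy binary search (Ben-Or and Hassidim, 2008), and the voting mechanism of Amanatidis et al. (2026) is guided by a related weighting of the alternatives. Explaining a large effect by a small family of sets is familiar from sharp thresholds (Friedgut, 1999). Comparing $b^*$ with an independent draw from its own distribution is in the spirit of maximal lotteries (Fishburn, 1984).

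## 2 Preliminaries

There is a set $N$ of $n$ agents and a set of $m\ge 4$ alternatives. Agent $i$ has a valuation $v_i\ge0$ and a strict ranking consistent with it. Let $\mathrm{pos}_i(b)\in[m]$ be the position of $b$ in that ranking. We write $\mathrm{SW}(b)=\sum_i v_i(b)$ and $\mathrm{OPT}=\max_b\mathrm{SW}(b)$.

A mechanism sees the rankings and adaptively asks for values $v_i(b)$. Bounds on the queries per agent hold for every agent, input, and outcome of the coins. The distortion is the supremum, over inputs, of $\mathrm{OPT}$ divided by the expected welfare of the output. We write $\log$ for $\log_2$ and measure information in nats.

### 2.1 Approval Elections

In an *approval election*, agent $i$ has a hidden threshold $t_i\in\{0,\dots,m\}$ and approves $b$ if $\mathrm{pos}_i(b)\le t_i$. We call $t=(t_i)_{i\in N}$ the *world*. A *cut* is a position $y\in[m]$, and $i$ *passes* it if $t_i\ge y$. A query asks whether an agent passes a cut. Binary search *locates* an agent among $\ell$ cuts, that is, finds all those she passes, with $\lceil\log(\ell+1)\rceil$ queries. An approval is *certified* if the answers imply it.

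Every distribution on $[m]$ has a set of at most $K$ cuts such that each interval containing no cut has mass at most $1/K$. We call these its *$K$-quantiles*.

For fixed rankings there are finitely many worlds, and finitely many deterministic procedures that respect a given budget. By the minimax theorem (Yao, 1977), an expected guarantee that can be met against every known prior can be met in the worst case by one randomized procedure.

### 2.2 Information and Fourier Expansions

All random variables in Section 4 take finitely many values. We use the chain rule and Pinsker's inequality $\mathrm{KL}\ge2\,\mathrm{TV}^2$, together with two standard facts.

**Lemma 2.1.** *Let $Z$ take at most $e^H$ values, let $O_0,\dots,O_s$ be observations, and for each $z$ let $B_z\supseteq\{Z=z\}$ be an event. Let $\Delta_j(z)$ be the KL divergence of the law of $O_j$ given $(O_{<j},Z=z)$ from its law given $(O_{<j},B_z)$. Then $\sum_{j\ge1}\mathbb E\,\Delta_j(Z)\le H$.*

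*Proof.* Let $q_j(z)=\Pr[Z=z\mid O_{\le j},B_z]$. By Bayes' rule, $\mathbb E\,\Delta_j(Z)=\mathbb E\ln(q_j(Z)/q_{j-1}(Z))$. The sum telescopes to at most $\mathbb E\ln(1/q_0(Z))$. Since $q_0(z)\ge\Pr[Z=z\mid O_0]$, this is at most the entropy of $Z$. ∎

**Lemma 2.2** (see O'Donnell, 2014, Chapter 8). *Let $S$ contain each element $u$ of a finite set $\mathcal C$ independently with probability $\rho_u\in(0,1)$. Let $g$ map subsets of $\mathcal C$ to a Euclidean space, and put $\sigma_P=\prod_{u\in P}\rho_u(1-\rho_u)$. There are vectors $\hat g(P)$, for $P\subseteq\mathcal C$, such that:*

1. *$\sum_P\sigma_P\|\hat g(P)\|^2=\mathbb E\|g(S)\|^2$.*
2. *$\sum_{P\ni u}\sigma_P\|\hat g(P)\|^2=\rho_u\,\mathbb E\|g(S\cup\{u\})-g(S)\|^2$ for every $u$.*
3. *$\|\mathbb E g(S\cup U)-\mathbb E g(S)\|\le\sum_{\emptyset\ne P\subseteq U}\|\hat g(P)\|$ for every $U\subseteq\mathcal C$.*

*Proof.* Expand $g(S)=\sum_P\hat g(P)\prod_{u\in P}(\mathbf 1[u\in S]-\rho_u)$. The products are orthogonal, with second moments $\sigma_P$, which gives the first two parts. The third follows from $\mathbb Eg(S\cup U)=\sum_{P\subseteq U}\hat g(P)\prod_{u\in P}(1-\rho_u)$. ∎

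## 3 Warm-up: What Randomization Cannot Do

We first record two limits. The first uses the pair of oppositely ranked agents from the cyclic shift construction of Filos-Ratsikas and Kalantzis (2026).

**Proposition 3.1.** *Every randomized mechanism with $q$ queries per agent has distortion at least $2/(1+4^q/m)$, even for dichotomous valuations.*

*Proof.* Let the alternatives be $1,\dots,m$ and draw $x\in[m]$ uniformly. Two agents rank them in opposite orders, with $v_1(b)=\mathbf 1[b\le x]$ and $v_2(b)=\mathbf 1[b\ge x]$. Then $x$ has welfare $2$ and every other alternative has welfare $1$. For fixed coins there are at most $4^q$ transcripts, so the output is $x$ with probability at most $4^q/m$. ∎

**Proposition 3.2.** *Every randomized mechanism with $q\ge1$ queries per agent has distortion*
$$\Omega\left(\frac{\log\log m}{q\log(1+(\log\log m)/q)}\right).$$

*Proof.* Amanatidis et al. (2026, Theorem 3.8) prove this bound, with $\log\nu$ in place of $\log\log m$, for randomized one-sided matching with $\nu$ agents and $\nu$ items. Take the largest $\nu$ with $\nu!\le m$, so that $\log\nu=\Theta(\log\log m)$. Use the perfect matchings as alternatives and pad with worthless ones. The item rankings induce consistent rankings of the alternatives, and each query about an alternative costs at most one query about an item. ∎

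## 4 Certifying a Well-Approved Alternative

This section proves our main technical result.

**Theorem 4.1.** *There is an absolute constant $c>0$ with the following property. For every $k\ge1$, there is a randomized procedure for approval elections that makes*
$$O\big(\log(2k)\cdot\log(k\log m)\big)$$
*queries per agent. If some alternative has at least $k$ approvals, then with probability at least $c$ it certifies at least $ck$ approvals for some alternative.*

First query every agent at position $1$ and discard those who approve nothing. If more than $km$ agents remain, some alternative already has $k$ certified approvals. We may therefore assume $n\le km$.

### 4.1 Resolving Many Probes at Once

A *probe* of size $|T|$ is a pair $(T,y)$ with $\emptyset\ne T\subseteq N$ and $y\in[m]^T$. An agent $i\in T$ is *unresolved* for it if the answers do not determine whether she passes $y_i$.

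**Lemma 4.2.** *Fix $\gamma\in(0,1)$, and let $\lambda\ge1$ satisfy $e^\lambda\ge\max\{k,\ln n\}$. Consider a family of probes of size at most $k$ in which, for every $s$, each agent lies in at most $e^{\lambda s}$ probes of size $s$. There is a randomized procedure with $O_\gamma(\lambda)$ queries per agent such that, for every world and every probe $(T,y)$ of the family, the expected number of unresolved agents is at most $\gamma|T|$.*

*Proof.* By minimax, assume that the world and the probe $\pi=(T,y)$ have a known joint distribution. We bound the expected unresolved fraction. Choose $\alpha\in(0,1/2)$ with $\alpha(5+\ln(1/\alpha))\le\gamma$, and set
$$\eta=e^{-(\lambda+1)/\alpha^2},\qquad K=\lceil3/(\eta\alpha^2)\rceil,\qquad D=2e^\lambda/(\eta\alpha)^2.$$

**The procedure.** There are $\lceil n\ln(1/\alpha)\rceil$ steps. Each step picks a uniformly random agent $i$, and is idle if she was picked before. Otherwise we do the following for each $s\le k$, with probabilities conditioned on the previous steps and on $|T|=s$.

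Let $p(a)=\Pr[a\in T]$ and $p(a,i)=\Pr[a,i\in T]$. Call $a$ *close* to $i$ if $p(a,i)\ge p(i)/D>0$. Since $\sum_ap(a,i)=s\,p(i)$, at most $Ds$ agents are close to $i$. For each of them, take the $K$-quantiles of $y_i$ given $a,i\in T$.

We locate $i$ among all these cuts. There are at most $k^2DK$ of them, so this takes $O_\gamma(\lambda)$ queries.

**One step.** Fix $s$ and condition on $|T|=s$ throughout. For the analysis, let $I$ be a uniformly random member of $T$. Consider a non-idle step, and condition on the previous steps and on $i$.

The cuts split $\{0,\dots,m\}$ into cells, each starting at a cut or at $0$. Let $O$ be the cell containing $t_i$. If $i\in T$ and $y_i$ is not a cut, let $B$ be the cell containing $y_i$. A member $i$ is unresolved only if $B$ is defined and $O=B$.

Let $P_0$ be the law of $O$, and let $P_a$ be its law given $I=a$. Let $E$ be the event that $i\in T$, $O=B$ and $p(I)\ge p(i)$. We cover $E$ by four cases, writing $\mathrm{MI}$ for mutual information.

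- *$P_I(B)\le\eta$.* For such values of $(I,\pi)$, the divergence of the law of $O$ given $(I,\pi)$ from $P_I$ is at least $\Pr[O=B\mid I,\pi]\ln(1/\eta)-\ln2$. So this case has probability at most $(\mathrm{MI}(\pi;O\mid I)+p(i))/\ln(1/\eta)$.
- *$P_I(B)>\eta$ and $I$ is close to $i$.* Given $I=a$ and $i\in T$, the probe has its law conditioned on $a,i\in T$, so each cell equals $B$ with probability at most $1/K$. At most $1/\eta$ cells qualify. This case has probability at most $p(i)/(\eta K)$.
- *$P_0(B)\ge\eta/2$.* If $p(i)>0$ then $i$ is close to herself, and the same argument gives the bound $2p(i)/(\eta K)$.
- *$P_I(B)>\eta$, $P_0(B)<\eta/2$, and $I$ is not close to $i$.* Each value $a$ of $I$ for which this can happen within $E$ has $\mathrm{KL}(P_a\|P_0)\ge\eta^2/2$. It also has $\Pr[i\in T\mid I=a]=p(a,i)/p(a)\le1/D$, because $p(a)\ge p(i)$. This case has probability at most $2\,\mathrm{MI}(I;O)/(D\eta^2)$.

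**All steps.** Sum over the non-idle steps and take expectations. The terms $p(i)$ add up to at most $s$. The terms $\mathrm{MI}(\pi;O\mid I)$ add up to at most the entropy of $\pi$ given $I$, which is at most $\lambda s$. The terms $\mathrm{MI}(I;O)$ add up to at most $\ln n$. Hence $E$ occurs in at most $3\alpha^2s$ steps in expectation.

At a given step, call $a\in T$ *exposed* if fewer than $\alpha s$ members $a'$ of $T$ have $p(a')\ge p(a)$. Fewer than $\alpha s$ members are exposed, and $p$ does not depend on the agent picked in this step. So in expectation at most $\alpha s(1+\ln(1/\alpha))$ steps pick an exposed member.

Given $\pi$, the agent $I$ is independent of the run. Therefore, if a picked member is unresolved and not exposed, $E$ occurs with conditional probability at least $\alpha$. There are at most $3\alpha s$ such members in expectation. Finally, each member is never picked with probability at most $\alpha$. The total is at most $\alpha s(5+\ln(1/\alpha))\le\gamma s$. ∎

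### 4.2 Clusters and Stages

We use the parameters
$$\varepsilon=2^{-30},\quad H=(k+1)\ln(km+1),\quad R=\lceil H/\varepsilon^2\rceil,\quad \Theta=\lceil2H\rceil+30,$$
$$\delta=\frac{\varepsilon}{2Rk},\quad\Gamma=\frac{2H}{\varepsilon},\quad\kappa=\frac{4k^2\Gamma(\Theta+1)}{\delta\varepsilon^2},\quad J=\left\lceil\frac{\log(2k)}{\varepsilon}\right\rceil.$$
There are at most $e^H$ pairs $(b,T)$ with $|T|\le k$. Also, $\log\kappa=O(\log(k\log m))$ and $J=O(\log\kappa)$.

A *cluster* is a nonempty set of at most $k$ agents. A *weighting* gives each cluster a weight $w(T)\ge0$, with $\sum_{T\ni i}w(T)\le1$ for every agent $i$. A cluster is *$h$-cheap* if
$$w(T)\ge2^{-h|T|}\kappa^{2-2|T|}.$$
Thus each agent lies in at most $(2^h\kappa^2)^s$ clusters of size $s$ that are $h$-cheap.

**Lemma 4.3.** *Let $h\le J$ and let $w$ be a weighting. Suppose that $(t,b^*,\mathcal P)$ has a known distribution, where $\mathcal P$ partitions a set $S^*$ of $k$ agents who approve $b^*$ into $h$-cheap clusters. There is a procedure that outputs a weighting $w'$, and a coarsening $\mathcal P'$ of $\mathcal P$ determined by the hidden data and the run, such that:*

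1. *Every block of $\mathcal P'$ is $(h+1)$-cheap for $w'$.*
2. *Let $p$ be the probability that the procedure certifies $\varepsilon k/2$ approvals for some alternative. The expected number of agents in $S^*$ whose block at least doubles in size is at least $(25\varepsilon-2p)k$.*
3. *Except with probability $nR2^{-\kappa}$, the procedure makes $O(\log\kappa)$ queries per agent.*

*Proof of Theorem 4.1.* By minimax, fix a prior on worlds in which some alternative has $k$ approvals. In each world, select such an alternative $b^*$ and a set $S^*$ of $k$ of its supporters. Start with the partition of $S^*$ into singletons and with weight $1$ on every singleton of $N$.

Apply Lemma 4.3 for $h=0,\dots,J-1$. Each *stage* uses the distribution of $(t,b^*,\mathcal P)$ conditioned on the transcript so far.

Let $p$ now be the probability that some stage certifies $\varepsilon k/2$ approvals. An agent's block can double at most $\log k$ times, so $J(25\varepsilon-2p)k\le k\log k$. Hence $p\ge12\varepsilon$. Stop the procedure if a stage is about to exceed its budget. This has probability at most $JnR2^{-\kappa}\le\varepsilon$. The theorem follows with $c=\varepsilon/2$. ∎

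### 4.3 The Procedure of One Stage

Let $T^*$ be the block of $\mathcal P$ containing a uniformly random member of $S^*$, and let $Z=(b^*,T^*)$. For $z=(b,T)$, let $D_z$ be the event that at least $|T|/32$ agents of $T$ approve $b$. Note that $\{Z=z\}\subseteq D_z$.

We first describe $R$ *ideal rounds*, in each of which one extra bit is revealed for free. Let $\mathcal F$ denote the information recorded before the current round.

**Step 1: tests.** The *depth* of $z$ is $\lceil\log(1/\Pr[D_z\mid\mathcal F])\rceil$. Create a *test* $u=(T,\theta)$ for every $\theta\in\{0,\dots,\Theta\}$ and every $T$ such that, given $\mathcal F$, it is possible that $T^*=T$ and $Z$ has depth $\theta$. Such a $T$ is $h$-cheap. We call $u$ the test of every pair $(b,T)$ of depth $\theta$. Let $G_u$ be the law of $b^*$ given $\mathcal F$ and given that $u$ is the test of $Z$.

Each agent $i\in T$ gets two cuts.

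- Let $y_i$ be the least position with $G_u(\mathrm{pos}_i(b)\le y_i)\ge1/8$. Call $b$ *high* if $\mathrm{pos}_i(b)\ge y_i$ for at least $3|T|/4$ agents of $T$. By Markov's inequality, $G_u(\text{high})\ge1/2$.
- Let $y_i'$ be the least position with $G_u(\mathrm{pos}_i(b)\le y'_i\mid\text{high})\ge1/128$.

Let $V_u$ be the event that at least $|T|/2$ agents of $T$ pass their cuts $y_i$. Let $V'_u$ be the event that at least $|T|/64$ pass their cuts $y_i'$. The test *holds* on $V_u\cup V_u'$. Its *outcome* states whether it holds and, if so, which agents pass $y'_i$. If $b^*$ is high for the test of $Z$, then that test holds.

**Step 2: the bit.** The *yield* of $u$ for an alternative $b$ is the number of $i\in T$ with $\mathrm{pos}_i(b)\le y_i'\le t_i$. The round is *quiet* if the total yield is less than $\varepsilon k$ for every $b$ and every set of this round's tests whose clusters are disjoint and have total size at most $k$. The free bit says whether the round is quiet.

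**Step 3: samples.** A test is *fresh* if none of its agents belonged to a sampled test in an earlier round. A fresh test $u=(T,\theta)$ has *rate* $\rho_u=\delta w(T)/(\Theta+1)$. The rates of the tests containing any one agent add up to at most $\delta$. We take two independent samples.

- Sample each fresh test independently with probability $\rho_u$. Let $X$ be the set of sampled tests that hold.
- Let $\ell=\max\{1,\lceil\sum_u\rho_u\rceil\}$ and choose $j\in\{0,\dots,\ell-1\}$ uniformly. Make $j$ independent draws, each equal to $u$ with probability $\rho_u/\ell$ and void otherwise. Let $Y$ list the draws and their outcomes.

To evaluate both samples, locate each agent once among the cuts of all sampled tests containing her. Let $O$ consist of the bit, $X$ and $Y$. We record $O$, followed by the list of all sampled tests.

**The actual procedure.** Choose $r\in[R]$ uniformly and run rounds $1,\dots,r$, *assuming* that every round is quiet. If the answers become impossible under this assumption, skip the remaining rounds and later output $w'=w$.

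In either case, apply Lemma 4.2 with $\gamma=\varepsilon/4$ and independent coins to the probes $(T,y)$ and $(T,y')$ of all tests created. Each cluster has at most $2R(\Theta+1)$ probes, so we may take $\lambda=O(\log\kappa)$.

From now on $\mathcal F$, $O$ and the tests refer to round $r$. Let $\mathcal C$ be the set of fresh tests that are shown to hold by the answers from this application of Lemma 4.2 alone. It remains to define $w'$, which needs no more queries.

**Forecasts.** Define a probability measure on worlds by
$$Q(t)\ \propto\ \Pr[t\mid\mathcal F,\text{the bit},Y]\prod_{u\text{ fresh and holding in }t}(1-\rho_u).$$
For a fresh test $u=(T,\theta)$ and a set $S$ of fresh tests, define $f_u(S)\in[0,1]^T$ by
$$f_u(S)_i=Q\big(t_i\ge y_i'\ \big|\ \text{all tests in }S\cup\{u\}\text{ hold}\big).$$
Conditional probabilities are read as $0$ when the condition has probability zero. We use the norm $\|f\|^2=\frac1{|T|}\sum_if_i^2$.

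The likelihood of $X$ in world $t$ is proportional to the product above times the indicator that all tests in $X$ hold. Hence
$$\Pr[\,\cdot\mid\mathcal F,O]=Q(\,\cdot\mid\text{all tests in }X\text{ hold}).\tag{1}$$

For $u\in\mathcal C$ and $S\subseteq\mathcal C$, put $g_u(S)=f_u((X\setminus\mathcal C)\cup S)$. Below, $\mathbb E_S$ averages over a subset $S$ containing each $u\in\mathcal C$ independently with probability $\rho_u$. We use the expansions $\hat g_u$ of Lemma 2.2. Since $g_u$ does not depend on whether $u\in S$, we have $\hat g_u(P)=0$ whenever $u\in P$.

**Stars and flowers.** The *influence* of $u\in\mathcal C$ is
$$\mathrm{Inf}(u)=\sum_{u'\in\mathcal C}\rho_{u'}\,\mathbb E_S\|g_{u'}(S\cup\{u\})-g_{u'}(S)\|^2.$$
Call $u$ *good* if $\mathrm{Inf}(u)\le\Gamma$. A *star* is a set $\{u\}\cup P$ of good tests with $P\ne\emptyset$, $u\notin P$ and
$$\|\hat g_u(P)\|\ge(\varepsilon/k)^{|P|}.$$
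A *flower* is a union of one or more stars that share one test, its *center*, and are otherwise disjoint. We also require its tests to have disjoint clusters of total size at most $k$. The center can be any member of these stars.

For $u=(T,\theta)$ put $\beta_u=w(T)/\kappa$. The procedure outputs
$$w'(T)=\tfrac12w(T)+\tfrac12\sum_{\Phi}\prod_{u\in\Phi}\beta_u,$$
where $\Phi$ ranges over the flowers whose clusters have union $T$.

### 4.4 Analysis of One Stage

**Lemma 4.4.** *The function $w'$ is a weighting. Every $h$-cheap cluster is $(h+1)$-cheap for $w'$, and so is the union of the clusters of any flower.*

*Proof.* Fix a good test $u$. Sum $\rho_{u'}\sigma_P\|\hat g_{u'}(P)\|^2$ over the pairs $(u',P)$ with $u\in\{u'\}\cup P$. By Lemma 2.2, the pairs with $u'=u$ contribute at most $\rho_u$, and those with $u\in P$ contribute at most $\rho_u\Gamma$.

All rates are at most $1/2$. So a pair defining a star $\Sigma\ni u$ contributes at least
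$$\rho_u\prod_{u'\in\Sigma\setminus\{u\}}\frac{\rho_{u'}\varepsilon^2}{2k^2}=\rho_u\prod_{u'\in\Sigma\setminus\{u\}}2\Gamma\beta_{u'}.$$
Each such product has at least one factor, so
$$\sum_{\text{stars }\Sigma\ni u}\ \prod_{u'\in\Sigma\setminus\{u\}}\beta_{u'}\le\frac{1+\Gamma}{2\Gamma}\le1.\tag{2}$$

A flower containing $u$ is specified by one of its stars containing $u$, a center in that star (at most $k$ choices), and a set of further stars through the center. By (2) and $\prod(1+x_a)\le e^{\sum x_a}$, these flowers have total weight at most $ek\beta_u$. The values $\beta_u$ of the tests containing one agent add up to at most $(\Theta+1)/\kappa\le1/(ek)$. Hence $w'$ is a weighting.

The claim for $h$-cheap clusters follows from $w'\ge w/2$. If $T$ is the union of a flower with $a\ge2$ tests, then
$$w'(T)\ge\tfrac12\,2^{-h|T|}\kappa^{a-2|T|}\ge2^{-(h+1)|T|}\kappa^{2-2|T|}.\qquad∎$$

For the next two lemmas we use the ideal rounds, with the true bits, followed by the same final steps. We use the following fact twice:

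> $(\ast)$ Conditioned on $r$, the hidden data, $\mathcal F$, the bit, $Y$, $\mathcal C$ and $X\setminus\mathcal C$, the set $X\cap\mathcal C$ has the law of $S$.

Indeed, the probes are fixed before the samples of round $r$ are taken, and all tests in $\mathcal C$ hold.

If $z=(b,T)$ has a test $u$ and $b$ is high for it, define the *promise*
$$\varphi(z,O)=\frac1{|T|}\sum_{i\in T}\mathbf 1[\mathrm{pos}_i(b)\le y_i']\cdot\Pr[t_i\ge y_i'\mid\mathcal F,O,\ u\text{ holds}].$$
Otherwise let $\varphi(z,O)=0$. Always $0\le\varphi\le1$.

**Lemma 4.5.** $\mathbb E\,\varphi(Z,O)\ge31\varepsilon$.

*Proof.* We begin with two properties of a test $u=(T,\theta)$, where $s=|T|$. Every $b$ in the support of $G_u$ satisfies $2^{-\theta}\le\Pr[D_{(b,T)}\mid\mathcal F]<2^{1-\theta}$.

First, fix a world in $V_u$ and draw $b\sim G_u$. In expectation at least $s/16$ agents of $T$ approve $b$. So at least $s/32$ do with probability at least $1/32$. Averaging over worlds gives
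$$\Pr[V_u\mid\mathcal F]\le32\cdot2^{1-\theta}=2^{6-\theta}.\tag{3}$$

Second, draw $b$ from $G_u$ conditioned on being high. With probability at least $1/2$, at most $s/64$ agents have $\mathrm{pos}_i(b)<y_i'$. For such $b$, any $s/32$ approvals include $s/64$ agents who pass $y_i'$. Thus
$$G_u\big(b:\ D_{(b,T)}\subseteq V'_u\big)\ge1/4.\tag{4}$$

Given $\mathcal F$, let $\mu$ be the law of $O$. Let $\mu_z$ be its law given $Z=z$, and $\mu'_z$ its law given $D_z$. Apply Lemma 2.1 to the records of all $R$ rounds, once with $B_z$ the whole space and once with $B_z=D_z$. Since $r$ is uniform and $H/R\le\varepsilon^2$, Pinsker's and Jensen's inequalities give
$$\mathbb E\,\mathrm{TV}(\mu_Z,\mu)\le\varepsilon,\qquad\mathbb E\,\mathrm{TV}(\mu_Z,\mu'_Z)\le\varepsilon.$$
By the first bound, it suffices to prove $\mathbb E\varphi\ge32\varepsilon$ when $Z$ and $O$ are drawn *independently* given $\mathcal F$. We work in that experiment, keeping the original posterior probabilities as functions of $O$.

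By Bayes' rule, $\Pr[D_z\mid\mathcal F,O]/\Pr[D_z\mid\mathcal F]=\mu'_z(O)/\mu(O)$. Under $\mu$, this ratio is below $1/2$ with probability at most $2\,\mathrm{TV}(\mu'_z,\mu)$. So for $z=Z$ it is below $1/2$ with probability at most $4\varepsilon$.

If $z$ has depth greater than $\Theta$, then $\Pr[Z=z\mid\mathcal F]<2^{-\Theta}$. Hence $Z$ has a test $u=(T,\theta)$ except with probability $e^H2^{-\Theta}\le\varepsilon$. Consider the conditions
$$\Pr[V_u\mid\mathcal F,O]\le2^{7-\theta},\qquad\Pr[V_u'\mid\mathcal F,O]\ge2^{-1-\theta}.\tag{5}$$
They depend on $Z$ only through $u$. The first fails with probability at most $1/2$, by (3) and Markov's inequality.

If the second fails, then the ratio above is below $1/2$ for every $b$ in the support of $G_u$ that is counted in (4). These have conditional probability at least $1/4$. So the second fails with probability at most $16\varepsilon$. Altogether, the test exists and (5) holds with probability at least $1/2-17\varepsilon\ge1/4$.

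Under (5), $\Pr[V_u'\mid\mathcal F,O,\ u\text{ holds}]\ge1/257\ge2^{-9}$. Hence the conditional probabilities in the definition of $\varphi$ add up to at least $2^{-15}s$. Given $u$ and $O$, the alternative has law $G_u$. So for each $i$, it is high and has $\mathrm{pos}_i(b)\le y_i'$ with probability at least $2^{-8}$. We conclude that $\mathbb E\varphi\ge\frac14\cdot2^{-23}=32\varepsilon$. ∎

**Lemma 4.6.** *With probability at most $\varepsilon$, the pair $Z$ has a test $u$ such that $b^*$ is high for $u$, $u\in\mathcal C$, and $u$ is not good.*

*Proof.* Condition on $r$ and $\mathcal F$. Extend the sequence of draws in Step 3 to length $\ell$. Let $\mathcal K_j$ consist of the bit, $X$, and the first $j$ draws with their outcomes.

We apply Lemma 2.1 to these draws with two choices of $B_z$. The first is the whole space. The second is the event that the test of $z=(b,T)$ holds, if this test exists and $b$ is high for it, and the whole space otherwise. Both choices contain $\{Z=z\}$.

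For a fresh test $u'$, let $F^z_{u'}$ be the vector of probabilities that its agents pass their cuts $y'_i$, given $\mathcal K_j$, that $u'$ holds, and $Z=z$. Define $F^{B_z}_{u'}$ in the same way with $B_z$ in place of $Z=z$.

Each coordinate of $F^z_{u'}-F^{B_z}_{u'}$ is bounded by the total variation distance between the two laws of the outcome, conditioned on $u'$ holding. By the chain rule and Pinsker's inequality, the divergence for draw $j+1$ is therefore at least
$$\sum_{u'}\frac{\rho_{u'}}{\ell}\,\Pr[u'\text{ holds}\mid\mathcal K_j,Z=z]\cdot2\|F^z_{u'}-F^{B_z}_{u'}\|^2.$$
Sum over $j=0,\dots,\ell-1$. For the uniformly random $j$ of Step 3, we obtain
$$\mathbb E\sum_{u'\text{ fresh and holding}}\rho_{u'}\|F^Z_{u'}-F^{B_Z}_{u'}\|^2\le H/2.$$

Let $\mathcal E$ be the event that $Z$ has a test $u\in\mathcal C$ for which $b^*$ is high. On $\mathcal E$, equation (1) shows that the two choices of $F^{B_Z}_{u'}$ are $f_{u'}(X)$ and $f_{u'}(X\cup\{u\})$. Using $\|x-x'\|^2\le2\|x-x''\|^2+2\|x'-x''\|^2$, we get
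$$\mathbb E\Big[\mathbf 1_{\mathcal E}\sum_{u'\in\mathcal C}\rho_{u'}\|f_{u'}(X\cup\{u\})-f_{u'}(X)\|^2\Big]\le2H.$$
By $(\ast)$, the left side equals $\mathbb E[\mathbf 1_{\mathcal E}\,\mathrm{Inf}(u)]$. Markov's inequality gives the bound $2H/\Gamma=\varepsilon$. ∎

*Proof of Lemma 4.3.* The ideal and actual runs agree through Step 1 of the first round that is not quiet. If rounds $1,\dots,r$ are all quiet, they agree entirely.

**A round that is not quiet.** Suppose there is such a round among the first $r$. The first one supplies an alternative $b$ and disjoint probes $(T,y')$ of total size at most $k$ and total yield at least $\varepsilon k$. Lemma 4.2 leaves at most $\varepsilon k/4$ of their agents unresolved in expectation. So with probability at least $1/2$ it certifies $\varepsilon k/2$ approvals for $b$. Hence such a round occurs with probability at most $2p$. In that case we set $\mathcal P'=\mathcal P$.

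**Usable blocks.** Call $T\in\mathcal P$ *usable* if the first $r$ rounds are quiet and $(b^*,T)$ has a test $u(T)$ that lies in $\mathcal C$, is good, and has $b^*$ high. If $\varphi(Z,O)>0$ and $T^*$ is not usable, one of the following occurs.

- Some round is not quiet. This has probability at most $2p$.
- The test is not fresh. This has probability at most $2\delta Rk=\varepsilon$.
- The test is fresh but not in $\mathcal C$. At least $3|T^*|/4$ agents pass their cuts $y_i$, so more than $|T^*|/4$ are unresolved. This has probability at most $4\gamma=\varepsilon$.
- The test is in $\mathcal C$ but not good. This has probability at most $\varepsilon$, by Lemma 4.6.

For a usable $T$ and $S\subseteq\mathcal C$, put
$$\psi_T(S)=\sum_{i\in T}\mathbf 1[\mathrm{pos}_i(b^*)\le y_i']\,g_{u(T)}(S)_i\ \le\ |T|.$$
By (1), $\psi_T(X\cap\mathcal C)=|T|\,\varphi((b^*,T),O)$. The block $T$ equals $T^*$ with probability $|T|/k$. So $(\ast)$ and Lemma 4.5 give
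$$\mathbb E\sum_{T\text{ usable}}\mathbb E_S\,\psi_T(S)\ge(28\varepsilon-2p)k.\tag{6}$$

**Merging.** Order the usable blocks by non-increasing size, and repeat the following until all are taken.

Take the first block $T$ not yet taken, and call it a *center*. While the blocks attached to $T$ have total size less than $|T|$, look for a star consisting of $u(T)$ and tests of usable blocks not yet taken. If there is one, take those blocks and attach them to $T$. If there is none, call $T$ *stuck* and stop searching. Finally, merge $T$ with its attached blocks.

This defines $\mathcal P'$. Each merge is the union of a flower, so Lemma 4.4 gives Part 1. An attached block is no larger than its center. Hence every usable block at least doubles, except possibly the stuck centers.

**Stuck centers carry little promise.** Let $U$ be the set of tests of stuck centers. No star is contained in $U$, since it would have been available to the earliest of its members. By Lemma 2.2, every $u\in U$ therefore satisfies
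$$\|\mathbb E_Sg_u(S\cup U)-\mathbb E_Sg_u(S)\|\le(1+\varepsilon/k)^k-1\le2\varepsilon.$$
By Cauchy–Schwarz, each stuck $T$ has
$$\mathbb E_S\psi_T(S)\le\mathbb E_S\psi_T(S\cup U)+2\varepsilon|T|.$$

Now fix $S$. In $\sum_{T\text{ stuck}}\psi_T(S\cup U)$, all forecasts refer to one measure: $Q$ conditioned on all tests in $(X\setminus\mathcal C)\cup S\cup U$ holding. The actual world shows that this condition has positive probability. The sum is the expectation, under this measure, of the total yield of $U$ for the fixed alternative $b^*$. Since $Q$ is supported on worlds in which round $r$ is quiet, the sum is less than $\varepsilon k$.

The stuck centers thus contribute at most $3\varepsilon k$ to the sum in (6). The other usable blocks have expected total size at least $(25\varepsilon-2p)k$, which proves Part 2.

**Queries.** An agent belongs to sampled tests in at most one round. In a given round, and given $j$, the number of sampled tests containing her is at most a sum of independent indicators with mean at most $2\delta\le1/2$. It exceeds $\kappa$ with probability at most $2^{-\kappa}$. Otherwise she is located among at most $2\kappa$ cuts. Lemma 4.2 adds $O(\log\kappa)$ queries. A union bound over agents and rounds proves Part 3. ∎

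## 5 Tradeoffs Between the Distortion and the Number of Queries

We now return to arbitrary valuations. For $\xi>0$, the alternatives with $v_i(b)\ge\xi$ form a prefix of $i$'s ranking. So agent $i$ can simulate a participant of an approval election, at one value query per query.

**Theorem 5.1.** *For every integer $2\le d\le\log m$, there is a randomized mechanism that makes $O(d(\log\log m)^3)$ value queries per agent and has distortion $O(\log\log m/\log d)$.*

*Proof.* Query every agent for her favorite alternative. Let $M$ be the largest answer and $M_\Sigma$ the sum of the answers. We may assume $M>0$. Let $b^*$ be optimal.

Since $M_\Sigma/m\le\mathrm{OPT}\le M_\Sigma$, one of the $G=\lceil\log m\rceil+1$ *guesses* $M_\Sigma,M_\Sigma/2,M_\Sigma/4,\dots$ is a number $\tau^*\in(\mathrm{OPT}/2,\mathrm{OPT}]$. With $c$ from Theorem 4.1, let $k_0=\lceil C\log m\rceil$ for a sufficiently large constant $C=C(c)$. Put $L=4Gk_0$.

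The mechanism runs one of the following two branches, each with probability $1/2$.

**Small values.** Each agent $i$ independently chooses a uniformly random guess $\tau$ and a uniform $\xi_i\in(0,\tau/L]$. She joins an election $E_\tau$, in which she approves the alternatives of value at least $\xi_i$.

Apply Theorem 4.1 with $k=k_0$ to every $E_\tau$. Take the largest $\tau$ for which some alternative has $ck_0$ certified approvals, and output that alternative. If there is none, output any alternative. This takes $O((\log\log m)^2)$ queries per agent.

The number of approvals of $b$ in $E_\tau$ is a sum of independent indicators with mean
$$\frac{4k_0}{\tau}\sum_i\min\{v_i(b),\tau/L\}.$$
If $\mathrm{SW}(b)<c\tau/24$, the mean is below $ck_0/6$. By the Chernoff bound, $b$ then has $ck_0$ approvals with probability at most $2^{-ck_0}$. For large $C$, the probability that this happens for some such pair $(\tau,b)$ is at most $c/4$.

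Suppose that
$$\sum_i\min\{v_i(b^*),\tau^*/L\}\ge\mathrm{OPT}/2.\tag{7}$$
Then the mean for $b^*$ in $E_{\tau^*}$ is at least $2k_0$, so $b^*$ has $k_0$ approvals with probability at least $3/4$. With probability at least $3c/4-c/4$, the output has welfare at least $c\tau^*/24$. Under (7), this branch therefore has expected welfare $\Omega(\mathrm{OPT})$.

**Large values.** Let $W=\lceil\log_d(2L)\rceil=O(\log\log m/\log d)$. Choose $j\in[W]$ uniformly and put $a_j=Md^{-j}$.

Each agent simulates $d$ participants, with value thresholds $a_j,2a_j,\dots,da_j$. Apply Theorem 4.1 to this election for every power of two $k\le4L^2d$. Output an alternative with the most certified approvals. Since $L=O(\log^2m)$, this takes $O(d(\log\log m)^3)$ queries per agent.

Suppose that (7) fails. Then the values $v_i(b^*)>\tau^*/L$ add up to more than $\mathrm{OPT}/2$. In particular $M>\tau^*/L$, so $\mathrm{OPT}<2LM$. Also $\tau^*>M/2$, so all these values lie in $(M/(2L),M]$.

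Let $s_j$ be the sum of the values $v_i(b^*)$ in $(a_j,da_j]$. These intervals cover $(M/(2L),M]$, so $\sum_js_j\ge\mathrm{OPT}/2$.

An alternative $b$ has $\sum_i\min\{d,\lfloor v_i(b)/a_j\rfloor\}\le\mathrm{SW}(b)/a_j$ approvals. For $b^*$, this number is at least $s_j/(2a_j)$ and at most $\mathrm{OPT}/a_j\le4L^2d$. If $s_j>0$, one of the values of $k$ that we try is at most this number and more than half of it. So with probability at least $c$, the output has at least $cs_j/(4a_j)$ approvals, and hence welfare at least $cs_j/4$.

Averaging over $j$, this branch has expected welfare at least $c^2\,\mathrm{OPT}/(8W)$. In both cases the distortion is $O(W)$. ∎

Informal Theorem 1 follows by taking $d=2$ and $d=\max\{2,\lfloor(\log m)^{\zeta/2}\rfloor\}$. Informal Theorem 2 follows from Proposition 3.1 and the next corollary.

**Corollary 5.2.** *For dichotomous valuations, there is a randomized mechanism with constant distortion that makes $O((\log\log m)^3)$ value queries per agent.*

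*Proof.* Take $d=2$ and always choose $j=1$ in the second branch. Every positive value lies in $(a_1,2a_1]$, so $s_1=\mathrm{OPT}$ and the factor $W$ disappears. ∎

## 6 Conclusion and Future Work

The logarithmic number of queries needed by deterministic voting mechanisms is not inherent to voting. With randomization, the number of queries and the distortion can both be polynomial in $\log\log m$, and Proposition 3.2 shows that this scale cannot be improved. Two questions remain.

**An absolute constant for general valuations.** Proposition 3.2 leaves room for constant distortion with $O(\log\log m)$ queries. Our only superconstant loss in the distortion comes from selecting one range of values in Section 5. The obstacle is that Lemma 4.2 resolves most *members* of a cluster, and these need not carry most of its *value*.

**Efficient mechanisms.** Our procedure uses exact posterior probabilities and a minimax argument. It would be valuable to replace them with explicit weights that can be updated in polynomial time.

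## References

- G. Amanatidis, G. Birmpas, A. Filos-Ratsikas, and A. A. Voudouris. Peeking behind the ordinal curtain: Improving distortion via cardinal queries. *Artificial Intelligence*, 296, 2021.
- G. Amanatidis, G. Birmpas, A. Filos-Ratsikas, and A. A. Voudouris. Don't roll the dice, ask twice: The two-query distortion of matching problems and beyond. *SIAM Journal on Discrete Mathematics*, 38(1), 2024.
- G. Amanatidis, A. Filos-Ratsikas, and A. A. Voudouris. Optimal query-distortion tradeoffs for matching and voting. arXiv:2612.16854, 2026.
- E. Anshelevich, A. Filos-Ratsikas, N. Shah, and A. A. Voudouris. Distortion in social choice problems: The first 15 years and beyond. *IJCAI*, 2021.
- M. Ben-Or and A. Hassidim. The Bayesian learner is optimal for noisy binary search (and pretty good for quantum as well). *FOCS*, 2008.
- U. Bhaskar, V. Dani, and A. Ghosh. Truthful and near-optimal mechanisms for welfare maximization in multi-winner elections. *AAAI*, 2018.
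- U. Bhaskar, G. Kumar, and S. Pyne. Near optimal bounds on distortion with probabilistic cardinal information. arXiv:2612.18390, 2026.
- C. Boutilier, I. Caragiannis, S. Haber, T. Lu, A. D. Procaccia, and O. Sheffet. Optimal social choice functions: A utilitarian view. *Artificial Intelligence*, 227, 2015.
- I. Caragiannis and K. Fehrs. Beyond the worst case: Distortion in impartial culture electorates. *WINE*, 2024.
- S. Ebadian and N. Shah. Every bit helps: Achieving the optimal distortion with a few queries. *AAAI*, 2025.
- A. Filos-Ratsikas and G. Kalantzis. The distortion of stable matching. arXiv:2602.14961, 2026.
- P. C. Fishburn. Probabilistic social choice based on simple voting comparisons. *Review of Economic Studies*, 51(4), 1984.
- E. Friedgut, with an appendix by J. Bourgain. Sharp thresholds of graph properties, and the $k$-SAT problem. *Journal of the AMS*, 12(4), 1999.
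- A. Montanari. Estimating random variables from random sparse observations. *European Transactions on Telecommunications*, 19(4), 2008.
- R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
- A. D. Procaccia and J. S. Rosenschein. The distortion of cardinal preferences in voting. *CIA*, 2006.
- P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA*, 2012.
- A. C.-C. Yao. Probabilistic computations: Toward a unified measure of complexity. *FOCS*, 1977.
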